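\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
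\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1 }}

\begin{document}

\title[WIDE functionals without stabilisation]{Shear-thinning Navier--Stokes flows from WIDE functionals without stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lienstromberg, Schiffer and Schubert obtained Leray--Hopf solutions of the periodic non-Newtonian Navier--Stokes system as limits of minimisers of Weighted Inertia-Dissipation-Energy (WIDE) functionals with a large stabilising term. We show that this term can be omitted for all growth exponents $p\ge\min\{2,\frac{3d}{d+2}\}$, on the torus and on bounded Lipschitz domains. This includes shear-thinning fluids with $p\ge\frac32$ in two and $p\ge\frac95$ in three dimensions, for which additive variations need not have finite cost. We use volume-preserving deformations instead, together with an $L_4$-bound for the velocity in terms of the material acceleration. For the remaining $p>\frac{2d}{d+2}$ a stabiliser with vanishing coefficient suffices. On bounded domains and for every $p>1$, unstabilised minimisers converge to dissipative solutions, and to the classical solution as long as it exists.
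\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Aim of the paper. }
Let $d\ge2$ and let $\Omega$ be the torus $\T_d=\R^d/\mathbb Z^d$ or a bounded Lipschitz domain with no-slip boundary conditions. We consider
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=-\nabla\pi+\diverg DW(\epsilon(u)),\qquad \diverg u=0,\qquad u(0)=u^0 .
\end{equation}
Here $\epsilon(u)$ is the symmetric gradient of the velocity and $W$ is a convex potential of growth $p>1$, for instance $W(\epsilon)=\frac1p|\epsilon|^p$. The fluid is shear-thinning if $p<2$. Our aim is to obtain solutions of \eqref{NS} by minimising functionals that contain only inertia and dissipation.

\head{The variational formulation and its stabiliser.}
For $\eta>0$ and $\kappa\ge0$ let
\begin{equation}\label{I}
I_\eta(u)=\int_0^\infty\!\!\int_\Omega e^{-t/\eta}\Bigl(\tfrac12|\partial_tu+\diverg(u\otimes u)|^2+\tfrac1\eta W(\epsilon(u))+\tfrac\kappa4|\nabla u|^4\Bigr)\dd x\dd t .
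\end{equation}
For $\kappa=0$ this is the WIDE functional of the fluid. Ortiz, Schmidt and Stefanelli \cite{OSS} derived it in the Newtonian case from the Lagrangian description of the flow. They proved convergence of minimisers as $\eta\to0$ after adding a multiple of $|(u\cdot\nabla)u|^2$, and asked whether one can do without such a term. Bathory and Stefanelli \cite{BS} treated $p\ge\frac{11}5$ in three dimensions with outflow boundary conditions, again with stabilisation.

The closest work is that of Lienstromberg, Schiffer and Schubert \cite{LSS}. Their main theorem gives convergence to Leray--Hopf solutions for $\Omega=\T_d$, $p>\frac{2d}{d+2}$ and $\kappa\ge\frac12(9C_P^2+1)$, with $C_P$ a Poincar\'e constant. They note that $\kappa=0$ is possible for $p\ge4$ and suggest that it may be possible for $p>\frac{3d+2}{d+2}$. For small $p$, including $p=2$ in three dimensions, they regard the stabiliser as necessary.

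\head{Main results of the paper.}
Convergence below is understood along subsequences.

\begin{thmintro}[No stabiliser, cf.\ Theorem \ref{main}]\label{T1}
Let $p\ge\min\{2,\frac{3d}{d+2}\}$ and $\kappa=0$. Then $I_\eta$ has minimisers, and any sequence of minimisers with $\eta\to0$ converges to a Leray--Hopf solution of \eqref{NS} that satisfies the strong energy inequality.
\end{thmintro}

\begin{thmintro}[Vanishing stabiliser, cf.\ Theorem \ref{main}]\label{T2}
The same holds for all $p>\frac{2d}{d+2}$ if $\kappa=\kappa_\eta$ is bounded and $\kappa_\eta\ge\eta^2$.
\end{thmintro}

\begin{thmintro}[All exponents, cf.\ Theorem \ref{diss}]\label{T3}
Let $\Omega$ be a bounded Lipschitz domain, $p>1$ and $\kappa=0$. Then minimisers converge to a dissipative solution. If \eqref{NS} has a $C^1$ solution on $[0,T]$, they converge to it in $L_2(\Omega)$, uniformly on $[0,T]$.
\end{thmintro}

We do not know whether Theorem \ref{T1} holds for all $p>\frac{2d}{d+2}$; see Remark \ref{open}.

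\head{Inner variations and an $L_4$-estimate.}
Write $a=\partial_tu+\diverg(u\otimes u)$. If $\kappa=0$ and $p<2$, the Euler--Lagrange equation used in \cite{OSS,BS,LSS} is not available. Indeed, replacing $u$ by $u+\varphi$ adds $(\varphi\cdot\nabla)u$ to $a$, and this need not be square integrable. We therefore vary the motion of the particles.

Changes of time give the energy inequality. This adapts the idea with which Serra and Tilli \cite{ST} proved De Giorgi's conjecture on wave equations. Volume-preserving deformations of space give the momentum equation, but they add a term of size $|u|^2$ to $a$. So we have to bound $u$ in $L_4$, which the energy does not do. On a bounded domain we use an Eulerian form of the Gagliardo--Nirenberg inequality $\int|\dot X|^4\le9\|X\|_\infty^2\int|\ddot X|^2$ for particle paths. On the torus a particle can be fast without ever accelerating, and this argument fails. There we use that fast fluid is surrounded by slower fluid, which it must overtake. An interaction functional of the type introduced by Bony \cite{Bony} in kinetic theory makes this quantitative.

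\head{Related PDE results.}
Weak solutions of \eqref{NS} exist for $p>\frac{2d}{d+2}$ by \cite{DRW}, see also \cite{BDS}; our results concern the variational principle. These works, like \cite{LSS}, identify the viscous stress by Lipschitz truncation. Inner variations only provide smooth test functions. In Theorem \ref{T1} with $p<2$ we show instead that the loss in the energy inequality is singular in time. This strategy goes back to Zhikov \cite{Zh}, see also \cite{ZP}; a relative energy argument lets us carry it out for all $\frac{3d}{d+2}\le p<2$.

In the other cases we use a div-curl inequality for $\partial_t-\eta\partial_t^2$, which takes the place of the elliptic-parabolic truncation of \cite{LSS}. Its proof combines truncation of values with Fourier multipliers, in the spirit of \cite{FM} and of the parabolic theory in \cite{SX}. Dissipative solutions and their weak-strong uniqueness are due to Abbatiello and Feireisl \cite{AF}.

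\head{Outline of the paper.}
Section \ref{s2} contains the setting and the precise results. Section \ref{s3} derives the energy and momentum balances of minimisers. The limit $\eta\to0$ is taken in Sections \ref{s4} and \ref{s5}. The $L_4$-estimate and the div-curl inequality do not use minimality and are proved in Section \ref{s6}.

\section{Functional setup and statement of the main results}\label{s2}

\subsection{Function spaces and the potential}
Let $1<p<\infty$ and $q=\frac p{p-1}$. By $\Cs$ we denote the smooth solenoidal fields with compact support in $\Omega$, or with zero mean if $\Omega=\T_d$. Its closures in $L_2$ and $W^1_p$ are $V^0_2$ and $V^1_p$. We write $\|\cdot\|_r$ for the norm of $L_r(\Omega)$, $\ip\cdot\cdot$ for the integral over $\Omega$ of a scalar product, and $E[u]=\frac12\|u\|_2^2$. For functions of $t$ we set
\[
[f]=\sup_{t\ge0}\int_t^{t+1}|f|\dd s ,
\]
and for functions of $(t,x)$ we integrate over $\Omega$ as well.

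As in \cite{LSS}, $W$ is a convex $C^1$ function on the trace-free symmetric matrices with
\begin{equation}\label{W}
W(\epsilon)\ge W(0)=0,\qquad W(\epsilon)\ge C^{-1}|\epsilon|^p-C,\qquad |DW(\epsilon)|\le C(1+|\epsilon|^{p-1}).
\end{equation}
The normalisation $W(0)=0$ does not affect minimisers. Convexity gives $W(\epsilon)\le DW(\epsilon):\epsilon$.

\subsection{Leray--Hopf solutions}
\begin{definition}
Let $u^0\in V^0_2$. A weakly continuous map $u\colon[0,\infty)\to V^0_2$ in $L_{p,\loc}([0,\infty);V^1_p)$ is a \emph{Leray--Hopf solution with strong energy inequality} if
\begin{equation}\label{weak}
\ip{u(t)-u^0}{\phi}=\int_0^t\ip{u\otimes u-DW(\epsilon(u))}{\nabla\phi}\dd s\qquad(t\ge0,\ \phi\in\Cs),
\end{equation}
and if, for $s=0$ and for almost every $s>0$,
\[
E[u](t)+\int_s^t\ip{DW(\epsilon(u))}{\epsilon(u)}\dd\tau\le E[u](s)\qquad\text{for all }t\ge s .
\]
\end{definition}

\subsection{The admissible class}
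Throughout, $0<\eta\le1$ and $0\le\kappa=\kappa_\eta\le C$. Given $u^0\in V^0_2$, we choose, as in \cite{LSS}, any $u^0_\eta\in V^1_p\cap V^1_4$ with
\begin{equation}\label{IV}
u^0_\eta\to u^0\ \text{ in }L_2,\qquad\|\nabla u^0_\eta\|_p^p+\|\nabla u^0_\eta\|_4^4\le C/\eta .
\end{equation}

\begin{definition}
The class $U_\eta$ consists of all $u\in L_{\infty,\loc}([0,\infty);V^0_2)\cap L_{p,\loc}([0,\infty);V^1_p)$ that start at $u^0_\eta$ and have a material acceleration $a\in L_{2,\loc}([0,\infty);L_2)$, in the sense that
\begin{equation}\label{K}
\int_0^\infty\!\!\int_\Omega(\partial_t\Psi+u\cdot\nabla_x\Psi+a\cdot\nabla_v\Psi)(t,x,u)\dd x\dd t+\int_\Omega\Psi(0,x,u^0_\eta)\dd x=0
\end{equation}
for all $\Psi=\Psi(t,x,v)\in C^1_c([0,\infty)\times\overline\Omega\times\R^d)$.
\end{definition}

\begin{lemma}\label{class}
\textup{(i)} If $u\in U_\eta$, then \eqref{K} holds for all $\Psi\in C^1$ that vanish for large $t$ and satisfy $|\Psi|+|\partial_t\Psi|\le C(1+|v|^2)$ and $|\nabla_x\Psi|+|\nabla_v\Psi|\le C(1+|v|)$. In particular, $u$ has a weakly continuous representative, and
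\begin{equation}\label{a}
\partial_tu+\diverg(u\otimes u)=a\ \text{ in distributions},\qquad u(0)=u^0_\eta .
\end{equation}
Moreover, $E[u]$ agrees almost everywhere with $E(t)=E[u^0_\eta]+\int_0^t\ip au\dd s$, and
\begin{equation}\label{L2}
\|u(t)\|_2\le\sqrt{2E(t)}\le\|u^0_\eta\|_2+\int_0^t\|a\|_2\dd s .
\end{equation}
\textup{(ii)} Conversely, \eqref{a} implies \eqref{K} if $|u||\nabla u|\in L_1((0,T)\times\Omega)$ for all $T$.
\end{lemma}

\begin{proof}
(i) Multiply $\Psi$ by a cut-off function of $v/M$ and let $M\to\infty$, using dominated convergence. Then take $\Psi=\varphi(t,x)\cdot v$ and $\Psi=\psi(t)|v|^2$.

(ii) Here $\partial_tu=a-(u\cdot\nabla)u$ is integrable, so $u\in W^1_1((0,T)\times\Omega)$. By the chain rule, the first integrand in \eqref{K} is $\partial_t\bigl(\Psi(t,x,u)\bigr)+\diverg\bigl(\Psi(t,x,u)u\bigr)$. The divergence integrates to zero by the boundary condition.
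\end{proof}

By interpolation, the energy space embeds into $L_{p(d+2)/d}((0,T)\times\Omega)$. Hence (ii) always applies if $p\ge\frac{2d+2}{d+2}$. In Theorem \ref{T1} we thus minimise over \emph{all} fields in the energy space with the given initial value and finite cost. For $\kappa>0$, the elements of $U_\eta$ with finite cost form the class used in \cite{LSS}.

\subsection{Main results}
\begin{theorem}\label{main}
For all $p>1$ the functional $I_\eta$ has a minimiser in $U_\eta$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\frac{3d}{d+2}\le p<2$;
\item[(b)] $p\ge2$, or else $p>\frac{2d}{d+2}$ and $\kappa_\eta\ge\eta^2$.
\end{enumerate}
Then every sequence of minimisers $u_\eta$ with $\eta\to0$ has a subsequence such that, for all $T>0$,
\begin{gather*}
u_\eta\weakto u\ \text{ in }L_p((0,T);V^1_p),\qquad u_\eta(t)\weakto u(t)\ \text{ in $L_2$, uniformly on }[0,T],\\
DW(\epsilon(u_\eta))\to DW(\epsilon(u))\ \text{ in }L_r((0,T)\times\Omega)\text{ for }r<q,
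\end{gather*}
where $u$ is a Leray--Hopf solution with strong energy inequality. If $W$ is strictly convex, then also $\nabla u_\eta\to\nabla u$ in $L_r((0,T)\times\Omega)$ for $r<p$.
\end{theorem}

\begin{theorem}\label{diss}
Let $\Omega$ be a bounded Lipschitz domain, $p>1$, and let $u_\eta$ be minimisers with $\eta\to0$.

\textup{(i)} Along a subsequence, the two weak convergences of Theorem \ref{main} hold and $u$ is a dissipative solution. That is, there are $\chi\in L_{q,\loc}([0,\infty);L_q)$ and positive semidefinite matrix-valued measures $\mathfrak R(t)$ on $\overline\Omega$ such that \eqref{weak} holds with $\chi-\mathfrak R$ in place of $DW(\epsilon(u))$, and
\[
E[u](t)+\tfrac12\tr\mathfrak R(t)(\overline\Omega)+\int_0^t\!\!\int_\Omega W(\epsilon(u))+W^*(\chi)\dd x\dd s\le E[u^0]
\]
for almost every $t$. Here $W^*$ is the convex conjugate. If $p>\frac{2d}{d+2}$, then $\mathfrak R=0$.

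\textup{(ii)} If $v\in C^1([0,T]\times\overline\Omega)$ is solenoidal, vanishes on $\partial\Omega$ and satisfies \eqref{weak} on $[0,T]$, then $\sup_{t\le T}\|u_\eta(t)-v(t)\|_2\to0$ along the whole sequence.
\end{theorem}

\section{Properties of the minimisers}\label{s3}

For $u\in U_\eta$ with finite cost we use the notation
\begin{align*}
\cG&=\tfrac\eta2\|a\|_2^2+\int_\Omega W(\epsilon(u))\dd x+\tfrac{\eta\kappa}4\|\nabla u\|_4^4,&S&=DW(\epsilon(u))+\eta\kappa|\nabla u|^2\nabla u,\\
\cD&=2\eta\|a\|_2^2+\ip S{\nabla u},&K_\eta f(t)&=\frac1\eta\int_t^\infty e^{(t-s)/\eta}f(s)\dd s .
\end{align*}
Then $\cG\le\cD\le C(1+\cG)$, $(1-\eta\partial_t)K_\eta f=f$ and $[K_\eta f]\le[f]$. The function $\cV=K_\eta\cG$ satisfies $\cV(0)=I_\eta(u)$.

\subsection{Existence of minimisers}
\begin{proposition}\label{ex}
$I_\eta$ has a minimiser in $U_\eta$, and $\eta\min I_\eta\to0$ as $\eta\to0$.
\end{proposition}

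\begin{proof}
For $v\in\Cs$ and $\delta>0$, the field $\bar u=v+(1-\frac t{\delta\eta})_+(u^0_\eta-v)$ lies in $U_\eta$ by Lemma \ref{class}(ii). It satisfies $\cG\le\eta\|\partial_t\bar u\|_2^2+C(1+\eta\|\nabla\bar u\|_4^4+\|\nabla\bar u\|_p^p)$. So \eqref{IV} gives
\[
\limsup_{\eta\to0}\eta I_\eta(\bar u)\le\delta^{-1}\|u^0-v\|_2^2+C\delta ,
\]
with $C$ independent of $v$ and $\delta$. This can be made arbitrarily small.

Fix $\eta$ and a minimising sequence $u_n$. On each interval $(0,T)$, the accelerations $a_n$ are bounded in $L_2(L_2)$. By Korn's inequality and \eqref{L2}, $u_n$ is bounded in $L_p(V^1_p)\cap L_\infty(V^0_2)$. By \eqref{a} and the Aubin--Lions lemma, a subsequence converges almost everywhere, and we may assume that $a_n$ converges weakly. Since $\Psi$ has compact support, \eqref{K} passes to the limit. The limit is a minimiser, because the integrand is convex in $(a,\nabla u)$.
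\end{proof}

From now on $u_\eta$ is a minimiser, $a_\eta$ is its acceleration, and $E_\eta$ is the function $E$ of Lemma \ref{class}. We omit the index where no confusion can arise.

\subsection{Changes of time and the energy inequality}
\begin{proposition}\label{energy}
The function $F_\eta=E_\eta-\eta E_\eta'+\eta\cV$ is absolutely continuous with $F_\eta'=-\cD$, and $E_\eta\le F_\eta$. As $\eta\to0$, we have $F_\eta(0)\to E[u^0]$ and $[F_\eta-E_\eta]\to0$. In particular, for small $\eta$,
\begin{equation}\label{bounds}
\sup_t\|u_\eta(t)\|_2+\bigl[|\nabla u_\eta|^p\bigr]+\eta\int_0^\infty\|a_\eta\|_2^2+\kappa\|\nabla u_\eta\|_4^4\dd t\le C .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The identity.} Let $h\in C_c^\infty(0,\infty)$, $g(s)=\int_0^sh$ and $\theta(s)=s-\delta g(s)$ with $|\delta|$ small. Define $\tilde u(\theta(s))=u(s)/\theta'(s)$. Using $\Psi(\theta(s),x,v/\theta'(s))$ in \eqref{K}, we see that $\tilde u\in U_\eta$, with acceleration
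\[
\tilde a(\theta(s))=\frac{a(s)}{\theta'(s)^2}-\frac{\theta''(s)u(s)}{\theta'(s)^3}.
\]
Substitute $t=\theta(s)$ in $\eta I_\eta(\tilde u)$ and differentiate at $\delta=0$. By minimality,
\[
\int_0^\infty e^{-s/\eta}\bigl((g/\eta-h)\cG+h\cD+\eta h'E'\bigr)\dd s=0 .
\]
Fubini's theorem allows us to replace $g\cG/\eta$ by $h\cV$, and $\cV-\cG=\eta\cV'$. With $h=e^{s/\eta}\psi$ we get
\[
\int_0^\infty\psi\,(\eta\cV'+\cD+E')+\eta\psi'E'\dd s=0\qquad\text{for all }\psi\in C_c^\infty(0,\infty).
\]
This means $F'=-\cD\le0$.

\textbf{Step 2: $E\le F$.} We have $(e^{-t/\eta}E)'=-\eta^{-1}e^{-t/\eta}(F-\eta\cV)$. As $F$ is nonincreasing and $\cV\ge0$,
\[
e^{-t/\eta}E(t)\le e^{-T/\eta}E(T)+(e^{-t/\eta}-e^{-T/\eta})F(t)\qquad(T>t).
\]
Since $\int_0^\infty e^{-s/\eta}\|a\|_2^2<\infty$, the Cauchy--Schwarz inequality gives $\int_0^T\|a\|_2=o(e^{T/(2\eta)})$ as $T\to\infty$. By \eqref{L2}, $e^{-T/\eta}E(T)\to0$. Hence $0\le E\le F$ and $\int_0^\infty\cD\le F(0)$.

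\textbf{Step 3: The initial value.} Put $\iota=\eta I_\eta(u_\eta)$, which tends to zero by Proposition \ref{ex}. Then
\[
\sup_{(0,\eta)}\eta\cV\le e\iota,\qquad\int_0^\eta\cD\dd t\le C(\iota+\eta),\qquad\int_0^\eta\|a\|_2\dd t\le C\iota^{1/2}.
\]
The last bound, \eqref{L2} and $E'=\ip au$ show that $E\to E[u^0]$ uniformly on $[0,\eta]$. So the mean of $\eta E'$ over $(0,\eta)$, which is $E(\eta)-E(0)$, tends to zero. Averaging $F(0)=F(t)+\int_0^t\cD$ over $(0,\eta)$ gives $F(0)\to E[u^0]$.

Now \eqref{bounds} follows from Step 2, \eqref{W} and Korn's inequality. Finally, $[\eta E']\le C\eta^{1/2}$ and $[\eta\cV]\le\eta[\cD]\le C\eta$.
\end{proof}

\subsection{Deformations of space and the momentum equation}
The next estimate is proved in Section \ref{s6}.

\begin{proposition}[$L_4$-estimate]\label{L4}
Let $u\in U_\eta$, $t\ge0$ and $J=(t,t+1)$.

\textup{(i)} If $\Omega$ is a bounded domain, then $\int_J\|u\|_4^4\le C(\Omega)\bigl(1+\|u^0_\eta\|_3^3+\int_0^{t+2}\|a\|_2^2\bigr)$.

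\textup{(ii)} If $\Omega=\T_d$ with $d\in\{2,3\}$, and $\sup_J\|u\|_2+\|\nabla u\|_{L_{3d/(d+2)}(J\times\T_d)}\le M$, then $\int_J\|u\|_4^4\le C(M)\bigl(1+\int_J\|a\|_2^2\bigr)$.
\end{proposition}

\begin{proposition}\label{mom}
Assume \textup{(a)}, or \textup{(b)}, or that $\Omega$ is a bounded domain. For $\phi\in\Cs$ we have, locally uniformly in $t\ge0$ as $\eta\to0$,
\begin{equation}\label{momeq}
\ip{u_\eta(t)-u^0_\eta}{\phi}=\int_0^t\ip{u_\eta\otimes u_\eta-DW(\epsilon(u_\eta))}{\nabla\phi}\dd s+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\ip a\phi$ and $B=\ip{DW(\epsilon(u))}{\nabla\phi}$. In Steps 1 and 2 we prove
\begin{equation}\label{ODE}
(1-\eta\partial_t)^2A+(1-\eta\partial_t)(B+R_1)+R_2=0\ \text{ on }(0,\infty),\qquad[R_1]+[R_2]\to0 .
\end{equation}
In both steps the stabiliser contributes $[\ip S{\nabla\phi}-B]\le C(\eta\kappa)^{1/4}$ to $[R_1]$, by \eqref{bounds}.

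\textbf{Step 1: Case (b).} Here
\begin{equation}\label{grad2}
\bigl[\eta|\nabla u_\eta|^2\bigr]\to0 .
\end{equation}
This is clear for $p\ge2$. Otherwise $[|\nabla u|^4]\le C\eta^{-3}$, and interpolation with $[|\nabla u|^p]\le C$ bounds the left-hand side by $C\eta^{(2p-2)/(4-p)}$.

Let $\varphi\in C_c^\infty((0,\infty)\times\Omega)$ have values in $\Cs$. Since $\nabla u$ is locally square integrable, $u+\delta e^{t/\eta}\varphi$ lies in $U_\eta$ by Lemma \ref{class}(ii) and has finite cost. Differentiation at $\delta=0$ gives
\begin{equation}\label{EL}
\int_0^\infty\ip a{\varphi+\eta\partial_t\varphi+\eta(u\cdot\nabla)\varphi+\eta(\varphi\cdot\nabla)u}+\ip S{\nabla\varphi}\dd t=0 .
\end{equation}
For $\varphi=\psi(t)\phi$, this reads $(1-\eta\partial_t)A+B+R_1=0$, where $[R_1]\to0$ by \eqref{bounds} and \eqref{grad2}. So \eqref{ODE} holds with $R_2=0$.

\textbf{Step 2: The other cases.} Condition (a) forces $d\le3$. Therefore Proposition \ref{L4}, \eqref{IV} and \eqref{bounds} give
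\begin{equation}\label{u4}
\bigl[|u_\eta|^4\bigr]\le C/\eta .
\end{equation}
Let $\psi\in C_c^\infty(0,\infty)$ and $\xi=\eta e^{t/\eta}\psi(t)\phi(x)$. For each $t$ let $\Phi(t,\cdot)$ be the time-$\delta$ map of the autonomous field $\xi(t,\cdot)$. It is a volume-preserving diffeomorphism, equal to the identity near $\partial\Omega$ and for $t$ outside the support of $\psi$. Define
\[
\tilde u(t,\Phi(t,x))=\partial_t\Phi(t,x)+\nabla\Phi(t,x)u(t,x).
\]
By Liouville's formula $\partial_t\Phi\circ\Phi^{-1}\in\Cs$. Push-forward by $\Phi$ preserves $\Cs$, hence also $V^0_2$ and $V^1_p$. (On the torus the means vanish because $\Phi-x$ is periodic with mean $\delta\int\xi\dd x=0$.) Using $\Psi(t,\Phi,\partial_t\Phi+\nabla\Phi\,v)$ in \eqref{K} shows that $\tilde u\in U_\eta$, with
\begin{align*}
\tilde a\circ\Phi&=\partial_t^2\Phi+2\nabla\partial_t\Phi\,u+\nabla^2\Phi[u,u]+\nabla\Phi\,a,\\
(\nabla\tilde u)\circ\Phi&=\bigl(\nabla\partial_t\Phi+\nabla^2\Phi[u,\cdot]+\nabla\Phi\nabla u\bigr)(\nabla\Phi)^{-1}.
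\end{align*}
These expressions and their $\delta$-derivatives are bounded by multiples of $1+|u|^2+|a|$ and $1+|u|+|\nabla u|$, respectively. By \eqref{u4}, $I_\eta(\tilde u)$ is finite, and after the change of variables $\Phi$ we may differentiate under the integral at $\delta=0$:
\begin{multline*}
\int_0^\infty e^{-t/\eta}\Bigl(\eta\ip a{\partial_t^2\xi+2\nabla\partial_t\xi\,u+\nabla^2\xi[u,u]+\nabla\xi\,a}\\
+\ip S{\nabla\partial_t\xi+\nabla^2\xi[u,\cdot]+\nabla\xi\nabla u-\nabla u\nabla\xi}\Bigr)\dd t=0 .
\end{multline*}
Since $\partial_t\xi=e^{t/\eta}(\psi+\eta\psi')\phi$, this is the equation in \eqref{ODE} with
\begin{align*}
R_1&=\ip S{\nabla\phi}-B+2\eta\ip a{\nabla\phi\,u},\\
R_2&=\eta^2\ip a{\nabla^2\phi[u,u]+\nabla\phi\,a}+\eta\ip S{\nabla^2\phi[u,\cdot]+\nabla\phi\nabla u-\nabla u\nabla\phi}.
\end{align*}
By \eqref{bounds}, \eqref{u4} and Poincar\'e's inequality, $[R_1]\le C\eta^{1/4}$ and $[R_2]\le C\eta$.

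\textbf{Step 3: Conclusion.} By \eqref{ODE}, the function $A+K_\eta(B+R_1)+K_\eta^2R_2$ has the form $(c_1+c_2t)e^{t/\eta}$. Its norm $[\,\cdot\,]$ is finite, so it vanishes. Thus $[A+K_\eta B]\to0$. Moreover,
\[
\int_0^t(K_\eta B-B)\dd s=\eta K_\eta B(t)-\eta K_\eta B(0)=O(\eta^{1/p}),
\]
by H\"older's inequality and $[|B|^q]\le C$. Together with \eqref{a}, this proves \eqref{momeq}.
\end{proof}

\section{Passage to the limit and the proof of Theorem \ref{main}}\label{s4}

\subsection{Weak convergence of $u_\eta$}
We work under the assumptions of Proposition \ref{mom} and pass to subsequences without relabelling.

By \eqref{bounds}, the integrals in \eqref{momeq} are equicontinuous in $t$. The Arzel\`a--Ascoli theorem gives a weakly continuous $u$ with $u(0)=u^0$ for which the two weak convergences of Theorem \ref{main} hold.

We may assume that $\nabla u_\eta$ generates a Young measure $\nu=\nu_{t,x}$; see \cite{Ped} for the standard facts used below. Its barycentre is $\nabla u$, and $DW(\epsilon(u_\eta))\weakto\chi=\int DW(A^\sym)\dd\nu(A)$ in $L_q((0,T)\times\Omega)$. We define
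\begin{equation}\label{Gamma}
\begin{split}
\Gamma&=\int DW(A^\sym):A^\sym\dd\nu(A)-\chi:\epsilon(u)\\
&=\int\bigl(DW(A^\sym)-DW(\epsilon(u))\bigr):\bigl(A^\sym-\epsilon(u)\bigr)\dd\nu(A)\ge0 .
\end{split}
\end{equation}

By Helly's theorem, $F_\eta$ converges pointwise to a nonincreasing function $\cE$. Proposition \ref{energy} and lower semicontinuity give $\cE(0)=E[u^0]$, $E[u]\le\cE$ everywhere, $E_\eta\to\cE$ in $L_1(0,T)$, and
\begin{equation}\label{limE}
\cE(t)+\int_s^t\!\!\int_\Omega\chi:\epsilon(u)+\Gamma\dd x\dd\tau\le\cE(s)\qquad(0\le s\le t).
\end{equation}

Now let $p>\frac{2d}{d+2}$. Then $V^1_p$ embeds compactly into $L_2$, so Ehrling's lemma gives $u_\eta\to u$ in $L_p((0,T);L_2)$. With the bound in $L_{p(d+2)/d}$, we obtain
\begin{equation}\label{strong}
u_\eta\to u\ \text{ in }L_s((0,T)\times\Omega)\text{ for some }s>2 .
\end{equation}
Consequently $\cE=E[u]$ almost everywhere, and
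\begin{equation}\label{limM}
\ip{u(t)-u^0}\phi=\int_0^t\ip{u\otimes u-\chi}{\nabla\phi}\dd s\qquad(t\ge0,\ \phi\in\Cs).
\end{equation}
It remains to show that $\Gamma=0$.

\subsection{The viscous stress in case (a)}
We need a smoothing operator that respects the constraints.

\begin{lemma}\label{smooth}
For small $\ell>0$ there are linear maps $\cS_\ell\colon V^0_2\to\Cs$, each bounded into $C^1(\overline\Omega)$, such that $\cS_\ell v\to v$ in $L_2$ as $\ell\to0$. If $v\in V^0_2\cap V^1_p$, then $\cS_\ell v\to v$ in $V^1_p$, and
\[
\|v-\cS_\ell v\|_p\le C\ell\|\nabla v\|_p,\qquad\|\nabla\cS_\ell v\|_\infty\le C\min\{\ell^{-d/p}\|\nabla v\|_p,\|\nabla v\|_\infty\}.
\]
\end{lemma}

\begin{proof}
On the torus, mollify. On a Lipschitz domain, extend $v$ by zero. Choose a finite smooth partition of unity $\theta_j$ near $\overline\Omega$, subordinate to boundary charts and an interior set. Let $M_j$ be a mollifier at scale $\ell$, shifted in the inward direction of the $j$-th chart, so that $M_j(\theta_jv)$ has compact support in $\Omega$. Put
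\[
g=\diverg\sum_jM_j(\theta_jv)=\sum_jM_j(\nabla\theta_j\cdot v),\qquad\cS_\ell v=\sum_jM_j(\theta_jv)-\mathcal Bg .
\]
Here $\mathcal B$ is Bogovskii's right inverse of the divergence \cite[Section III.3]{Galdi}. It maps mean-free test functions to test fields, and $\|\mathcal Bg\|_{W^{k+1}_s}\le C\|g\|_{W^k_s}$ for $k=0,1$ and $1<s<\infty$.

Since $\sum_j\nabla\theta_j\cdot v=0$, we have $\|g\|_2\to0$ and $\|g\|_p\le C\ell\|\nabla v\|_p$. For fixed $s>d$,
\[
\|\nabla\mathcal Bg\|_\infty\le C\|g\|_{W^1_s}\le C\min\{\ell^{-d/p}\|\nabla v\|_p,\|\nabla v\|_\infty\}.
\]
The terms $M_j(\theta_jv)$ obey the usual estimates for mollifiers.
\end{proof}

\begin{proposition}\label{ida}
In case \textup{(a)}, $\cE'=-\ip\chi{\epsilon(u)}$ at almost every time, and $\Gamma=0$.
\end{proposition}

\begin{proof}
By \eqref{limE}, $m:=-\cE'-\ip\chi{\epsilon(u)}\ge\int_\Omega\Gamma\dd x\ge0$ almost everywhere. Fix a time $t_0$ at which this holds, at which $\cE(t_0)=E[u](t_0)$, and which is a Lebesgue point of $u$ in $V^1_p$ and of $\chi$ in $L_q$. We show that $m(t_0)=0$.

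Let $v=\cS_\ell u(t_0)$ and $h=c\ell^{d/p}$, with $c>0$ so small that $h\|\nabla v\|_\infty\le\frac14$. For $\vartheta=\frac dp-\frac d2\in(0,1)$, the Gagliardo--Nirenberg inequality and Lemma \ref{smooth} give, as $\ell\to0$,
\[
\|u(t_0)-v\|_2^2\le C\|u(t_0)-v\|_p^{2-2\vartheta}\|\nabla(u(t_0)-v)\|_p^{2\vartheta}=o(\ell^{2+d-2d/p})=o(h).
\]
The last step uses $p\ge\frac{3d}{d+2}$.

Define $\rho(t)=\cE(t)-\ip{u(t)}v+E[v]$. This function is bounded and nonnegative. It equals $\frac12\|u(t)-v\|_2^2$ at $t_0$ and almost everywhere. Write $w=u-v$. By \eqref{limM} and $\ip v{(u\cdot\nabla)v}=0$,
\[
\rho(t)=\rho(t_0)+\cE(t)-\cE(t_0)+\int_{t_0}^t\ip\chi{\epsilon(v)}-\ip w{(v\cdot\nabla)v}-\ip{w\otimes w}{\nabla v}\dd s .
\]
Let $t\in[t_0,t_0+h]$. Since $v\to u(t_0)$ in $V^1_p$, the first term of the integral contributes $(t-t_0)\ip\chi{\epsilon(u)}(t_0)+o(h)$. The Sobolev exponent satisfies $\frac2{p^*}+\frac1p\le1$, again because $p\ge\frac{3d}{d+2}$. So the second term is bounded by $C\|\nabla w\|_p$ and contributes $o(h)$. The third is bounded by $2\|\nabla v\|_\infty\rho$. Hence, uniformly in $t$,
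\[
0\le\rho(t)\le o(h)-m(t_0)(t-t_0)+\tfrac12\sup_{[t_0,t_0+h]}\rho .
\]
As $m(t_0)\ge0$, this first gives $\sup\rho=o(h)$. Taking $t=t_0+h$ then gives $m(t_0)h\le o(h)$.
\end{proof}

\subsection{The viscous stress in case (b)}
The following statement is proved in Section \ref{s6}.

\begin{proposition}[Div-curl inequality]\label{divcurl}
On $(0,\infty)\times\Omega$, let $w_\eta$ be solenoidal, let $\nabla w_\eta$ be bounded in $L_{p,\loc}$, and let $\Sigma_\eta$ be bounded in $L_{q,\loc}$. Suppose that
\begin{equation}\label{dc}
(\partial_t-\eta\partial_t^2)w_\eta=\diverg(\Sigma_\eta+H_\eta)+\eta^{1/2}\partial_tg_\eta+f_\eta
\end{equation}
holds against test fields with values in $\Cs$, where $w_\eta,H_\eta,g_\eta\to0$ in $L_{r,\loc}$ for some $r>1$, and $f_\eta\to0$ in $L_{1,\loc}$. If $(\nabla w_\eta,\Sigma_\eta)$ generates the Young measure $\varpi$, then $\int A:B\dd\varpi_{t,x}(A,B)\le0$ almost everywhere.
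\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Minimisers exist by Proposition \ref{ex}. In case (b), set $w_\eta=u_\eta-K_\eta u$. Note that $K_\eta u\to u$ in $L_p((0,T);V^1_p)$ and $(\partial_t-\eta\partial_t^2)K_\eta u=\partial_tu$. Subtracting \eqref{limM} from \eqref{EL} therefore gives \eqref{dc} with
\begin{gather*}
\Sigma_\eta=DW(\epsilon(u_\eta))-\chi,\qquad g_\eta=\eta^{1/2}(u_\eta\cdot\nabla)u_\eta,\qquad f_\eta=-\eta(\nabla u_\eta)^Ta_\eta,\\
H_\eta=u\otimes u-u_\eta\otimes u_\eta+\eta\,a_\eta\otimes u_\eta+\eta\kappa|\nabla u_\eta|^2\nabla u_\eta .
\end{gather*}
The required convergences follow from \eqref{bounds}, \eqref{grad2} and \eqref{strong}. The measure $\varpi$ is the image of $\nu$ under $A\mapsto(A-\nabla u,DW(A^\sym)-\chi)$. So Proposition \ref{divcurl} says that $\Gamma\le0$. In view of Proposition \ref{ida}, we have $\Gamma=0$ in both cases.

If $(DW(A)-DW(B)):(A-B)=0$, convexity gives $W(A)=W(B)+DW(B):(A-B)$. Then $A$ minimises $Z\mapsto W(Z)-DW(B):Z$. Hence $DW(A)=DW(B)$, and $A=B$ if $W$ is strictly convex.

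By \eqref{Gamma}, it follows that $DW(\epsilon(u_\eta))\to DW(\epsilon(u))=\chi$ in measure. In the strictly convex case, also $\epsilon(u_\eta)\to\epsilon(u)$ in measure. Vitali's theorem and Korn's inequality give the strong convergences. Finally, \eqref{limM} is \eqref{weak}, and \eqref{limE} gives the energy inequality from every $s$ with $\cE(s)=E[u](s)$.
\end{proof}

\section{Dissipative solutions and convergence to classical solutions}\label{s5}

\begin{proof}[Proof of Theorem \ref{diss}]
(i) We use $u,\nu,\chi,\Gamma,\cE$ from Section \ref{s4}. Let $\mathfrak R$ be a weak-$*$ limit of $(u_\eta-u)\otimes(u_\eta-u)$ in the dual of $L_1((0,\infty);C(\overline\Omega))$. It is positive semidefinite, and $u_\eta\otimes u_\eta$ converges weakly-$*$ to $u\otimes u+\mathfrak R$. Hence $\frac12\tr\mathfrak R(t)(\overline\Omega)=\cE(t)-E[u](t)$ almost everywhere, and \eqref{momeq} gives the momentum equation.

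Since $DW(A):A=W(A)+W^*(DW(A))$, Jensen's inequality gives $\chi:\epsilon(u)+\Gamma\ge W(\epsilon(u))+W^*(\chi)$. So \eqref{limE} gives the energy inequality. If $p>\frac{2d}{d+2}$, then $\mathfrak R=0$ by \eqref{strong}.

(ii) We use the relative energy method, as in \cite{AF}. It suffices to consider a subsequence as in (i). Let $w=u-v$ and
\[
\rho=\cE-\ip uv+E[v]=(\cE-E[u])+\tfrac12\|w\|_2^2 .
\]
Test the momentum equation for $u$ with $\cS_\ell v(t)$, which is $C^1$ in time with values in $C^1(\overline\Omega)$. By Lemma \ref{smooth}, the term with $\mathfrak R$ is bounded by $C\int_0^t\rho$ uniformly in $\ell$, and the other terms converge as $\ell\to0$. Thus
\[
\ip uv(t)\ge\|u^0\|_2^2+\int_0^t\ip u{\partial_tv}+\ip{u\otimes u-\chi}{\nabla v}-C\rho\dd s .
\]
Monotonicity of $DW$, integrated against $\nu$, gives $\chi:\epsilon(u)+\Gamma\ge\chi:\epsilon(v)+DW(\epsilon(v)):\epsilon(w)$. Testing the equation for $v$ with $\cS_\ell w$ and letting $\ell\to0$ gives $\ip{\partial_tv+(v\cdot\nabla)v}w=-\ip{DW(\epsilon(v))}{\epsilon(w)}$. Combining these three relations with \eqref{limE}, we obtain
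\[
\rho(t)\le\int_0^tC\rho-\ip{w\otimes w}{\nabla v}\dd s\le C\int_0^t\rho\dd s .
\]
So $\rho=0$, that is, $u=v$ and $\cE=E[v]$ on $[0,T]$. The monotone functions $F_\eta$ converge uniformly to this continuous limit. Since $\frac12\|u_\eta-v\|_2^2\le F_\eta-\ip{u_\eta}v+E[v]$, the claim follows from the uniform weak convergence of $u_\eta(t)$.
\end{proof}

\begin{remark}[Open questions]\label{open}
Let $\kappa=0$ and $\frac{2d}{d+2}<p<\min\{2,\frac{3d}{d+2}\}$. On bounded domains we have \eqref{limE} and \eqref{limM}, so only $\Gamma=0$ is missing for a Leray--Hopf solution. We have not proved this. The proof of Proposition \ref{ida} fails by scaling, and Proposition \ref{divcurl} needs $(\nabla u_\eta)^Ta_\eta$ to be integrable. On the torus one would also have to extend Proposition \ref{L4}(ii).
\end{remark}

\section{The proofs of the $L_4$-estimate and of the div-curl inequality}\label{s6}

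\subsection{The $L_4$-estimate on bounded domains}
\begin{proof}[Proof of Proposition \ref{L4}(i)]
Let $b(v)=|v|^2/(1+|v|^2/M^2)$, so that $b\le|v|^2$ and $|v||\nabla b|\le2b$. Let $0\le\zeta\le1$ be a smooth function of time with $\zeta=1$ on $J$, support in $(t-1,t+2)$ and $|\zeta'|\le2$. By Lemma \ref{class}(i), we may use $\Psi=\zeta^4(x\cdot v)b(v)$ in \eqref{K}. As $x$ is bounded, the finite quantity $Y=\iint\zeta^4|u|^2b(u)$ satisfies
\[
Y\le C\|u^0_\eta\|_3^3+C\iint\zeta^3|\zeta'||u|b(u)+\zeta^4|a|b(u).
\]
Now $|u|b\le(|u|^2b)^{3/4}$ and $b\le(|u|^2b)^{1/2}$. Hence
\[
Y\le C\|u^0_\eta\|_3^3+CY^{3/4}+CY^{1/2}\Bigl(\int_0^{t+2}\|a\|_2^2\Bigr)^{1/2}.
\]
Apply Young's inequality and let $M\to\infty$.
\end{proof}

\subsection{The $L_4$-estimate on the torus}
\begin{proof}[Proof of Proposition \ref{L4}(ii)]
In this proof $p=\frac{3d}{d+2}$, so $q=3$ for $d=2$ and $q=\frac94$ for $d=3$. Constants depend on $M$. Put $\Lambda=1+\int_J\|a\|_2^2$. By permuting and reflecting the coordinates, it suffices to estimate the positive part of $u_1$. Write $x=(x_1,x')$, and let $\iint$ denote integration in $(t,x_1)\in J\times\T_1$. For $j\in\mathbb Z$ let
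\[
y_j=2^{4j}\,\bigl|\{(t,x)\in J\times\T_d:2^j\le u_1<2^{j+1}\}\bigr|,\qquad Z_j=\Lambda+\sum_{|i-j|\le5}y_i .
\]
We claim that
\begin{equation}\label{rec}
y_j\le C\,2^{-j/9}\Lambda^{1/9}Z_j^{8/9}\qquad(j\ge0).
\end{equation}
Fix $j\ge0$ and write $V=2^j$, $Z=Z_j$.

\textbf{Step 1: Incompressibility.} Let $m(t,x_1)=\int u_1^2\dd x'$. As $u$ is solenoidal with zero mean, $\int u_1\dd x'=0$. Integrating the first component of \eqref{a} in $x'$ thus gives $\partial_1m=\int a_1\dd x'$. So $\|m(t)\|_\infty\le\|u(t)\|_2^2+\|a(t)\|_2$, and
\begin{equation}\label{m}
\int_J\|m\|_\infty^2\dd t+\iint m^3\le C\Lambda .
\end{equation}

\textbf{Step 2: Interaction of two bands of velocities.} Take $\beta\in C_c^\infty((\frac12,4);[0,1])$ with $\beta=1$ on $[1,2]$. Let $\beta_1(s)=\beta(s/V)$ and $\beta_2(s)=\beta(16s/V)$, and put
\[
\rho_i=\int\beta_i(u_1)\dd x',\qquad Q_i=\int u_1\beta_i(u_1)\dd x',\qquad s_i=\int a_1\beta_i'(u_1)\dd x' .
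\]
By \eqref{K}, $\partial_t\rho_i+\partial_1Q_i=s_i$. The supports of the $\beta_i$ give $\frac V2\rho_1\le Q_1\le4V\rho_1$ and $0\le Q_2\le\frac V4\rho_2$.

Denote means in $x_1$ by a bar. The set $\{V/32<u_1<4V\}\subset J\times\T_d$ has measure at most $CV^{-4}Z$. The Cauchy--Schwarz inequality and $\bar\rho_i'=\bar s_i$ therefore give
\begin{equation}\label{rho}
\int_J\bar\rho_i\le CV^{-4}Z,\qquad\iint|s_i|\le CV^{-3}Z,\qquad\sup_J\bar\rho_i\le CV^{-3}Z .
\end{equation}
Let $\Theta=\partial_1^{-1}(\rho_2-\bar\rho_2)$, where $\partial_1^{-1}$ is the mean-free primitive. Then $|\Theta|\le2\bar\rho_2$, and
\[
\frac{\mathrm d}{\mathrm dt}\int\rho_1\Theta\dd x_1=\int Q_1\rho_2-\rho_1Q_2+s_1\Theta+\rho_1\partial_1^{-1}(s_2-\bar s_2)\dd x_1-\bar Q_1\bar\rho_2+\bar\rho_1\bar Q_2 .
\]
This is justified by mollification in $x_1$, since $\rho_i$ and $Q_i$ are bounded and $s_i\in L_2$. Integrate over $J$. We have $Q_1\rho_2-\rho_1Q_2\ge\frac V4\rho_1\rho_2$. By \eqref{rho}, all other terms, including the boundary terms, are bounded by $CV^{-6}Z^2$. Hence
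\begin{equation}\label{inter}
\iint\rho_1\rho_2\le CV^{-7}Z^2 .
\end{equation}

\textbf{Step 3: Slices.} Let $\alpha(t,x_1)=|\{x':V\le u_1<2V\}|$. Then $y_j=V^4\iint\alpha$ and $\alpha\le\min\{1,\rho_1,V^{-2}m\}$. Let $N$ be the set of $(t,x_1)$ with $|\{x':u_1>V/16\}|>\frac12$. On $N$ we have $m\ge V^2/512$, so \eqref{m} gives
\[
\iint_N\alpha\le|N|\le CV^{-6}\Lambda .
\]

Outside $N$, the function $g=\min\{(u_1-\frac V{16})_+,\frac V{16}\}$ has mean at most $V/32$ in $x'$, and it equals $V/16$ on a set of measure at least $\alpha$. Its gradient vanishes almost everywhere outside $\{\beta_2(u_1)=1\}$. Put $G=\int|\nabla u|^p\dd x'$. The Sobolev--Poincar\'e inequality for $W^1_1(\T_{d-1})$ and H\"older's inequality give, wherever $\alpha>0$,
\[
V\alpha^{\frac{d-2}{d-1}}\le C\int|\nabla_{x'}g|\dd x'\le CG^{1/p}\rho_2^{1/q}.
\]
Multiply by $\alpha^{1/q}\le\rho_1^{1/q}$, integrate, and use H\"older's inequality and \eqref{inter}:
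\[
\iint_{N^c}\alpha^{\frac{d-2}{d-1}+\frac1q}\le CV^{-1-7/q}Z^{2/q}.
\]

For $d=3$ the exponent of $\alpha$ is $\frac{17}{18}$. As $\alpha\le1$, we get $\iint_{N^c}\alpha\le CV^{-4-1/9}Z^{8/9}$.

For $d=2$ we have $\iint_{N^c}\alpha^{1/3}\le CV^{-10/3}Z^{2/3}$. Moreover, $\iint\alpha^3\le V^{-4}\sup_J\bar\rho_1\int_J\|m\|_\infty^2\le CV^{-7}Z\Lambda$. Hence
\[
\iint_{N^c}\alpha\le\Bigl(\iint_{N^c}\alpha^{1/3}\Bigr)^{3/4}\Bigl(\iint\alpha^3\Bigr)^{1/4}\le CV^{-4-1/4}Z^{3/4}\Lambda^{1/4}.
\]
Since $1\le\Lambda\le Z$, \eqref{rec} follows in both dimensions.

\textbf{Step 4: Iteration.} Trivially $y_j\le2^{4j}$. If $y_j=O(2^{\gamma j})$ as $j\to\infty$ for some $\gamma\ge0$, then \eqref{rec} gives $y_j=O(2^{(\gamma-1/9)j})$. After finitely many steps we find $y^*=\sup_jy_j<\infty$. Now \eqref{rec} yields $y^*\le1+C\Lambda^{1/9}(\Lambda+y^*)^{8/9}$, so $y^*\le C\Lambda$. Using \eqref{rec} once more, we conclude that $\int_J\|(u_1)_+\|_4^4\le16\sum_jy_j\le C\Lambda$.
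\end{proof}

\subsection{The div-curl inequality}
\begin{proof}[Proof of Proposition \ref{divcurl}]
Decrease $r$ so that $r<\min\{p,q\}$ and $1-\frac1r<\frac1{3d}$. Fix a smooth $\zeta$ with $|\zeta|\le1$, supported in a compact cylinder $Q\subset(0,\infty)\times\Omega$ over a small ball. In this proof all norms refer to $\R^{1+d}$, and $o_r$ denotes terms that tend to zero in $L_r(\R^{1+d})$. We omit the index $\eta$ and write $P=\partial_t-\eta\partial_t^2$.

\textbf{Step 1: Localisation.} Let $\curl y=\nabla y-(\nabla y)^T$, and let $\PP$ be the Leray projection on $\R^d$. Define
\begin{align*}
\cL y&=-(1-\Delta)^{-1}\diverg(\zeta\curl y)\\
&=\PP(\zeta y)+(1-\Delta)^{-1}\bigl(\diverg(y\otimes\nabla\zeta-\nabla\zeta\otimes y)-\PP(\zeta y)\bigr).
\end{align*}
By the first line, $\cL y$ is solenoidal, and it vanishes if $y$ annihilates the test fields in \eqref{dc}. By the second, $\cL y-\PP(\zeta y)$ gains one spatial derivative in $L_r$.

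Put $z=\cL w$. Since $\PP(\zeta w)=\zeta w-\nabla\Delta^{-1}(w\cdot\nabla\zeta)$, we have $z=o_r$ and $\nabla z=\zeta\nabla w+o_r$. Apply $\cL$ to \eqref{dc} and move the derivatives past $\zeta$ and $\nabla\zeta$, using for instance
\[
P(\zeta w)=\zeta Pw+(\partial_t\zeta+\eta\partial_t^2\zeta)w-2\eta\partial_t(w\,\partial_t\zeta).
\]
This gives
\begin{equation}\label{z}
Pz=\PP\diverg(\zeta\Sigma)+\diverg o_r+\eta^{1/2}\partial_to_r+\tilde f+\cL f,\qquad\|\tilde f\|_r\le C .
\end{equation}

\textbf{Step 2: A contraction.} Fix $M>0$ and let $\mu=M^{p-2}$. Choose $1\le\lambda=\lambda_\eta\to\infty$ so slowly that $\lambda^{1/2}z=o_r$. The operator $R=(\lambda+P-\mu\Delta)^{-1}$ has the symbol $1/n$, where
\[
n(\omega,k)=\lambda+i\omega+\eta\omega^2+\mu|k|^2,\qquad\sqrt2\,|n|\ge\lambda+|\omega|+\eta\omega^2+\mu|k|^2 .
\]
Also $|\omega\partial_\omega n|+|k_j\partial_{k_j}n|\le C|n|$, and the mixed derivatives of $n$ vanish.

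We use the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Stein}: a symbol $m(\xi)$ with $|\xi^\gamma\partial^\gamma m|\le C$ for all $\gamma\in\{0,1\}^{1+d}$ acts boundedly on $L_r$. It shows that $\mu\nabla^2R$ is bounded on $L_r$ uniformly in $\eta,\lambda,\mu$. For fixed $\mu$, it also bounds
\[
\lambda^{1/2}\nabla R,\qquad\eta^{1/2}\partial_t\nabla R,\qquad(1-\partial_t^2)^{1/6}(1-\Delta)^{1/6}\nabla R
\]
uniformly in $\eta$ and $\lambda$. By our choice of $r$, the kernel of $(1-\partial_t^2)^{-1/6}(1-\Delta)^{-1/6}$ lies in $L_r$. So $\nabla R\cL f=o_r$.

Now $z=R(\lambda z+Pz-\mu\PP\diverg\nabla z)$. Inserting \eqref{z}, we find $\nabla z=\nabla R\,\PP\diverg(\zeta\Sigma-\mu\nabla z)+o_r$. In terms of $Z^\pm=\zeta(\mu^{-1/2}\Sigma\pm\mu^{1/2}\nabla w)$, this reads
\begin{equation}\label{Cay}
Z^+=\mathcal CZ^-+o_r,\qquad\mathcal C=\mathrm{id}+2\mu\nabla R\,\PP\diverg .
\end{equation}
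The norm of $\mathcal C$ on $L_r$ is bounded independently of $\eta,\lambda,\mu$. Its symbol is
\[
(\mathrm{id}-\Pi)+\frac{\lambda+i\omega+\eta\omega^2-\mu|k|^2}{\lambda+i\omega+\eta\omega^2+\mu|k|^2}\,\Pi,\qquad\Pi A=\frac{(\PP(k)Ak)\otimes k}{|k|^2}.
\]
Here $\Pi$ is an orthogonal projection and the fraction has modulus at most one. So $\mathcal C$ is a contraction on $L_2$.

\textbf{Step 3: Truncation.} Let $h(A,B)=|A|+|B|^{1/(p-1)}$. Then $h_\eta=h(\nabla w,\Sigma)$ is bounded in $L_p(Q)$. Split $Z^\pm=Z^\pm_g+Z^\pm_b$ into the restrictions to $\{h_\eta\le M\}$ and $\{h_\eta>M\}$. By the choice of $\mu$,
\[
|Z^\pm|\le M^{p/2}\bigl(h_\eta/M+(h_\eta/M)^{p-1}\bigr).
\]
Since $r'>\max\{p,q\}$ and $s:=r\max\{1,p-1\}<p$, this implies
\[
\|Z^+_g\|_{r'}\le CM^{\frac p2-\frac p{r'}},\qquad\|Z^-_b\|_r\le CM^{\frac p2-\frac pr}\tau_\eta^{1/r},\qquad\tau_\eta=M^{p-s}\int_{Q\cap\{h_\eta>M\}}h_\eta^s .
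\]
Multiply \eqref{Cay} by $Z^+_g$ and integrate. The powers of $M$ cancel, and
\[
\|Z^+_g\|_2^2\le\|Z^-_g\|_2\|Z^+_g\|_2+C\tau_\eta^{1/r}+o(1),
\]
with $C$ independent of $M$. By Young's inequality,
\[
2\int_{\{h_\eta\le M\}}\zeta^2\,\Sigma:\nabla w=\tfrac12\|Z^+_g\|_2^2-\tfrac12\|Z^-_g\|_2^2\le C\tau_\eta^{1/r}+o(1).
\]

For all but countably many $M$, the set $\{h=M\}$ is null for $\dd\varpi_{t,x}\dd x\dd t$. The integrand on the left is bounded and $h_\eta^s$ is equi-integrable. So we may let $\eta\to0$ and obtain
\[
\int_Q\zeta^2\int_{\{h\le M\}}A:B\dd\varpi\dd x\dd t\le C\Bigl(\int_Q\int_{\{h>M\}}h^p\dd\varpi\dd x\dd t\Bigr)^{1/r}.
\]
The function $h^p$ is integrable and dominates $|A:B|$. Letting $M\to\infty$ gives $\int_Q\zeta^2\int A:B\dd\varpi\dd x\dd t\le0$. As $\zeta$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
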